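\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\nb}{\nabla^{\mathrm{h}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

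\begin{document}
\title{Topological obstructions to quaternionic contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed quaternionic contact manifold every top-degree product of Pontryagin classes and degree one cohomology classes vanishes. No assumption is made on curvature, torsion or the vertical distribution. In particular there is no quaternionic contact structure on a torus, on a closed standard arithmetic real hyperbolic manifold, or on any closed manifold that maps to one of these with non-zero degree. The proof rests on a vanishing theorem for CR manifolds with indefinite Levi form.
\end{abstract}

\maketitle

\section{Introduction}

Quaternionic contact structures arose in the work of Biquard \cite{Biquard} as the geometry that an asymptotically hyperbolic quaternionic K\"ahler metric induces at infinity. They live in dimensions $4n+3\geq 7$; in dimension $7$ we include, as is customary, the integrability condition of Duchemin \cite{Duchemin}. Their analogues in dimension $3$ are conformal structures, which exist on every manifold. Closed examples in higher dimensions include $3$-Sasakian manifolds, quotients of the quaternionic Heisenberg group and the spherical manifolds studied in \cite{ShiWang}. The basic topological question is which closed manifolds can occur.

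An obvious necessary condition is that the structure group reduce to $\mathrm{Sp}(n)\mathrm{Sp}(1)$. To our knowledge no further condition has been found, and the existing topological results all assume a curvature bound. Hladky \cite{Hladky} proved a Myers theorem when the vertical distribution is integrable and a Cartan-Hadamard theorem for almost qc-Einstein manifolds, and pointed out that his foliation methods are not expected to survive the presence of general torsion. Barilari and Ivanov \cite{BI} later obtained a sharp Myers theorem in dimensions above $7$ with no assumption on the vertical distribution.

Here we show that the mere existence of a quaternionic contact structure restricts the topology. Let $M$ be a closed quaternionic contact manifold with horizontal bundle $H$. Our main result, Theorem \ref{T:qc}, is that
\begin{equation}\label{E:main}
\int_M P\,\alpha_1\cdots\alpha_b=0
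\end{equation}
for all $\alpha_1,\dots,\alpha_b\in H^1(M;\Q)$ and every polynomial $P$ in the Pontryagin classes of $H$ and $TM/H$. The case $P=1$ already shows that the torus $\TT^{4n+3}$ has no quaternionic contact structure, although it is parallelizable. It also excludes all closed flat manifolds, all closed standard arithmetic real hyperbolic manifolds, and every closed manifold that maps to a product of these with non-zero degree.

We deduce \eqref{E:main} from a theorem on closed CR manifolds, Theorem \ref{T:CR}, which applies in particular to every non-degenerate Levi form of signature $(p,q)$ with $|p-q|\geq2$. For strictly pseudoconvex manifolds of dimension at least $5$, vanishing theorems valid in a larger range of degrees are due to Bungart \cite{Bungart} for cup products, with another proof by Popescu-Pampu \cite{PP}, and to Takeuchi \cite{Takeuchi1} for Chern classes. Takeuchi \cite{Takeuchi2} has recently given examples with $|p-q|\leq 1$ for which these theorems fail. The proofs in the definite case fill the manifold by a compact complex manifold. That route is not available to us: the CR manifold attached to $M$ is its twistor space, which has signature $(2n+1,1)$, and we know of no filling theorem for it or for $M$.

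Instead we use the family of Dirac operators parametrized by flat line bundles, a device introduced by Lusztig \cite{Lusztig} and familiar from the study of positive scalar curvature \cite{GL}. The role of positivity is played by the identity $\db^2=0$, together with the holomorphic dependence of $\db$ on the flat line bundle.

The paper is organized as follows. In section 2, we recall the twistor space and compute its Chern classes. In section 3, we show that each way of cutting the tangential Cauchy-Riemann complex in its middle degree determines an invertible perturbation of a Dirac operator. In section 4, we show that the cuts can be chosen continuously after a modification of the parameter space which loses no rational cohomology. In section 5, we apply the families index theorem to obtain the CR vanishing theorem. In section 6, we prove \eqref{E:main} and derive the non-existence results.

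\section{Basic properties of the twistor space}

In this section, we fix our definitions and record the facts about the twistor space that will be used. All structures are $C^\infty$, and cohomology has rational coefficients.

\begin{definition}
A quaternionic contact structure on a manifold $M$ of dimension $4n+3$, $n\geq1$, consists of a subbundle $H\subset TM$ of rank $4n$, a positive definite metric $g$ on $H$ and a rank $3$ subbundle $Q\subset\mathrm{End}(H)$ with the following property. Locally there are $1$-forms $\eta^1,\eta^2,\eta^3$ with common kernel $H$ and a frame $J_1,J_2,J_3$ of $Q$ such that
\[ J_a^2=J_1J_2J_3=-1,\qquad d\eta^a(X,Y)=2g(J_aX,Y)\quad (X,Y\in H).\]
If $n=1$ we also require local vector fields $U_a$ with $\eta^a(U_b)=\delta^a_b$ and $d\eta^a(U_b,X)+d\eta^b(U_a,X)=0$ for all $X\in H$.
\end{definition}

By \cite{Biquard,Duchemin} there is a canonical complement $V$ to $H$, a canonical isomorphism $V\cong Q$, and a connection preserving all of this structure. Both $H$ and $V$ are oriented, and hence so is $M$.

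\begin{definition}
A CR manifold of CR dimension $m$ is a manifold $Z$ of dimension $2m+1$ with an involutive subbundle $T^{0,1}\subset TZ\otimes\C$ of rank $m$ that meets its conjugate $T^{1,0}$ trivially. We assume given a nowhere zero real $1$-form $\vartheta$ annihilating $T^{0,1}$, so that $Z$ is oriented. The Levi form is the Hermitian form $(X,Y)\mapsto i\vartheta([X,\bar Y])$ on $T^{1,0}$. A CR vector bundle is a complex vector bundle $E$ with a flat partial connection along $T^{0,1}$.
\end{definition}

The partial connection extends to a first order operator $\db_E$ on sections of $\Lambda^\bullet(T^{0,1})^*\otimes E$ with $\db_E^2=0$. Tensor products and exterior powers of CR vector bundles are CR vector bundles. The Lie bracket makes $(TZ\otimes\C)/T^{0,1}$ a CR vector bundle, and as a smooth bundle this is $T^{1,0}\oplus\C$.

The twistor space of a quaternionic contact manifold is the $2$-sphere bundle
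\[ \pi\colon Z=\{I\in Q: I^2=-1\}\to M. \]
The tangent space to the fibre at $I$ is $F_I=\{S\in Q: SI=-IS\}$, and $S\mapsto IS$ makes $F$ a complex line bundle. Since $\pi^*V\cong\pi^*Q=F\oplus\R I$, the Biquard connection gives a splitting
\[ TZ\cong \pi^*H\oplus F\oplus F\oplus\R .\]
The first three summands form the kernel of the $1$-form $\vartheta$ that equals $\sum x_a\pi^*\eta^a$ at $I=\sum x_aJ_a$. Let $\widehat H$ denote $\pi^*H$ with the complex structure that equals $I$ at the point $I$.

\begin{theorem}[Biquard, Duchemin]\label{T:twistor}
The complex structure of $\widehat H\oplus F\oplus F=\ker\vartheta$ makes $Z$ a CR manifold of CR dimension $2n+2$. Its Levi form has $2n+1$ positive eigenvalues and one negative eigenvalue.
\end{theorem}

This is \cite[Theorem II.5.1]{Biquard} for $n>1$ and is proved in \cite[Section 5]{Duchemin} for $n=1$. We have followed the description in \cite[Section 3]{DIM}.

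\begin{lemma}\label{L:chern}
The $\Q$-subalgebra of $H^*(Z)$ generated by the Chern classes of $T^{1,0}$ contains $\ell=c_1(F)$ and the pull-backs of the Pontryagin classes of $H$ and $V$.
\end{lemma}

\begin{proof}
For $S\in F_I$ put $\Omega_S(X,Y)=g(SX,Y)+ig(ISX,Y)$. This skew form is complex bilinear on $\widehat H_I$, it is non-degenerate if $S\neq0$, and $\Omega_{IS}=-i\Omega_S$. It therefore gives an isomorphism $\widehat H\cong\widehat H^*\otimes F$. As $\widehat H$ has rank $2n$, we obtain $c_1(\widehat H)=n\ell$ and $c_1(T^{1,0})=(n+2)\ell$. So the subalgebra contains $\ell$, and hence the components of $c(\widehat H)=c(T^{1,0})(1+\ell)^{-2}$. The Pontryagin classes of $\pi^*H$ are polynomials in these, and $\pi^*p_1(V)=\ell^2$.
\end{proof}

\section{Weighted Dirac operators}

In this section, we compare the tangential Cauchy-Riemann complex with a family of elliptic operators. Until the end of section 5, $Z$ is an arbitrary closed CR manifold of CR dimension $m$, we set $j=\lceil m/2\rceil$, and we assume that
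\begin{equation}\label{E:levi}
\text{the Levi form has at least $j+1$ positive eigenvalues at every point.}
\end{equation}

Fix a CR vector bundle $E$, Hermitian metrics on $E$ and $T^{1,0}$, a volume form on $Z$ and a real vector field $T$ with $\vartheta(T)=1$. A form of degree $k$ will mean a section of $\Lambda^k=\Lambda^k(T^{0,1})^*\otimes E$. We write $\cH^k$ for the $L^2$ forms of degree $k$, put $\cH=\bigoplus_k\cH^k$, and let $\Gamma$ act on $\cH^k$ as $(-1)^k$. Choose a unitary connection $\nabla$ on each $\Lambda^k$, and let $\nb$ be its restriction to directions in $\ker\vartheta$.

Next fix closed real $1$-forms $\alpha_1,\dots,\alpha_b$ with integral periods. For $\theta$ in
\[ \Theta=\{\theta\in\C^b: |\Imag\theta|<1\} \]
put $\alpha_\theta=2\pi\sum_l\theta_l\alpha_l$, let $\alpha_\theta^{0,1}$ be its restriction to $T^{0,1}$, and define
\[
\db_\theta=\db_E+i\alpha_\theta^{0,1}\wedge,\qquad
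A_\theta=\db_\theta+\db_\theta^*,\qquad
\cT_\theta=-i\left(\nabla_T+\tfrac12\operatorname{div}T\right)+\Real\alpha_\theta(T).
\]
Then $\db_\theta^2=0$, and $A_\theta$ and $\cT_\theta$ are formally self-adjoint. For $\nu\in\Z^b$ there are functions $f_\nu\colon Z\to \mathrm{U}(1)$ with $df_\nu=if_\nu\alpha_\nu$ and $f_{\nu+\nu'}=f_\nu f_{\nu'}$. They satisfy
\begin{equation}\label{E:gauge}
\db_{\theta+\nu}=f_\nu^{-1}\db_\theta f_\nu,\qquad A_{\theta+\nu}=f_\nu^{-1}A_\theta f_\nu,\qquad \cT_{\theta+\nu}=f_\nu^{-1}\cT_\theta f_\nu .
\end{equation}

We begin with a one-sided form of Kohn's basic estimate (see \cite[\S5.4]{FK}). We include the proof because the signs are essential.

\begin{lemma}\label{L:basic}
Given a bounded subset of $\Theta$, there are $c,\kappa,C>0$ such that for $\theta$ in this subset and every smooth form $u$ of degree $k$,
\begin{align*}
c\|\nb u\|^2&\leq\|A_\theta u\|^2+\kappa\ip{\cT_\theta u}{u}+C\|u\|^2&&\text{if }k\leq j,\\
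c\|\nb u\|^2&\leq\|A_\theta u\|^2-\kappa\ip{\cT_\theta u}{u}+C\|u\|^2&&\text{if }k\geq j.
\end{align*}
\end{lemma}

\begin{proof}
Call an expression a lower order term if it is $O(\|\nb u\|\,\|u\|+\|u\|^2)$. Such terms can be absorbed by decreasing $c$ and increasing $C$. The dependence on $\theta$ produces only lower order terms, so we take $\theta=0$. If $\sum\chi_i^2=1$ is a finite smooth partition of unity, each term in the estimates differs by a lower order term from the sum of its values on the forms $\chi_iu$. It therefore suffices to treat forms supported near a given point $z$, provided that $\kappa$ does not depend on $z$. We choose $\kappa>0$ so that at every point $j+1$ eigenvalues of the Levi form are at least $2\kappa$.

Near $z$ take a unitary frame of $E$ and an orthonormal frame $X_1,\dots,X_m$ of $T^{1,0}$. We arrange that the Levi matrix $(c_{rs})$ is diagonal at $z$, with entries $\lambda_r$ satisfying $\lambda_1,\dots,\lambda_{j+1}\geq2\kappa$. Modulo $T^{1,0}\oplus T^{0,1}$ we have $[X_r,\bar X_s]=-ic_{rs}T$. Hence for components $f,h$ of $u$ and a smooth function $\psi$, integration by parts gives
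\begin{equation}\label{E:parts}
\ip{-i\psi c_{rr}Tf}{h}=\ip{\psi X_rf}{X_rh}-\ip{\psi\bar X_rf}{\bar X_rh}
\end{equation}
up to lower order terms.

Call a term negligible if, for each $\delta>0$, it is bounded by $\delta\|\nb u\|^2+C_\delta\|u\|^2$ for all $u$ supported in a sufficiently small neighbourhood of $z$. We write $\approx$ for equality modulo negligible terms. Since $c_{11}(z)\neq0$, the case $r=1$ of \eqref{E:parts} shows that $\ip{\psi Tf}{h}\approx0$ whenever $\psi(z)=0$. With $t(f)=\Real\ip{-iTf}{f}$ it follows that
\begin{equation}\label{E:frozen}
\|X_rf\|^2-\|\bar X_rf\|^2\approx\lambda_r\,t(f).
\end{equation}

Let $e_r$ be exterior multiplication by the form dual to $\bar X_r$, and let $\iota_r$ be its adjoint. Up to terms of order zero, $\db_0=\sum e_r\bar X_r$ and $\db_0^*=-\sum\iota_rX_r$. Thus
\[
A_0^2=\db_0\db_0^*+\db_0^*\db_0=-\sum_r\left(e_r\iota_r\bar X_rX_r+\iota_re_rX_r\bar X_r\right)+\sum_{r\neq s}e_r\iota_s[X_s,\bar X_r]
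\]
up to a first order operator that differentiates only along $\ker\vartheta$. The second sum contributes negligibly to $\ip{A_0^2u}{u}$, because $c_{sr}(z)=0$ for $r\neq s$. Write $u_L$ for the components of $u$, where $L\subset\{1,\dots,m\}$ has $k$ elements and the index for $E$ is suppressed. Then
\begin{equation}\label{E:sum}
\|A_0u\|^2\pm\kappa\ip{\cT_0u}{u}\approx\sum_L\Big(\sum_{r\notin L}\|\bar X_ru_L\|^2+\sum_{r\in L}\|X_ru_L\|^2\pm\kappa\,t(u_L)\Big).
\end{equation}

If $k\leq j$, each $L$ omits some $s\leq j+1$, and by \eqref{E:frozen}
\[ \|\bar X_su_L\|^2+\kappa\,t(u_L)\approx\Big(1-\frac{\kappa}{\lambda_s}\Big)\|\bar X_su_L\|^2+\frac{\kappa}{\lambda_s}\|X_su_L\|^2. \]
If $k\geq j$, then $k+j+1>m$, so each $L$ contains some $s\leq j+1$, and
\[ \|X_su_L\|^2-\kappa\,t(u_L)\approx\Big(1-\frac{\kappa}{\lambda_s}\Big)\|X_su_L\|^2+\frac{\kappa}{\lambda_s}\|\bar X_su_L\|^2. \]
In either case, modulo negligible terms, \eqref{E:sum} with the appropriate sign controls both $\|X_su_L\|^2$ and $\|\bar X_su_L\|^2$, and at least one of $\|X_ru_L\|^2$, $\|\bar X_ru_L\|^2$ for every $r$. By \eqref{E:frozen} it then controls $|t(u_L)|$, and hence the remaining derivatives as well. The constants in this control depend only on $\kappa$ and the $\lambda_r$. Taking $\delta$ small completes the proof.
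\end{proof}

We give $\db_\theta$ its maximal domain $\cG^k=\{u\in\cH^k:\db_Eu\in\cH^{k+1}\}$ in each degree. This is a Hilbert space in the graph norm and does not depend on $\theta$. Similarly let
\[ W=\{u\in\cH^j:\db_Eu\in\cH^{j+1},\ \db_E^*u\in\cH^{j-1}\}, \]
with its graph norm. By Friedrichs' lemma, smooth forms are dense in $\cG^k$ and in $W$. We call a form \emph{admissible} if its component of degree $j$ lies in $W$ and its other components are smooth.

\begin{corollary}\label{C:basic}
The following hold for every $\theta\in\Theta$.
\begin{enumerate}
\item The images of $\db_\theta$ in $\cH^j$ and $\cH^{j+1}$ are closed, and in degree $j$ the space $\ker\db_\theta/\im\db_\theta$ has finite dimension.
\item The Hermitian form $\ip{\cT_\theta u}{v}$ extends by continuity to a Hermitian form $t_\theta$ on admissible forms. There is $C_1>0$, independent of $\theta$, such that for admissible $u$
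\begin{align*}
-t_\theta(u,u)&\leq C_1\left(\|A_\theta u\|^2+\|u\|^2\right)&&\text{if $u$ lies in degrees }\leq j,\\
t_\theta(u,u)&\leq C_1\left(\|A_\theta u\|^2+\|u\|^2\right)&&\text{if $u$ lies in degrees }\geq j.
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{E:gauge} we may suppose that $\theta$ lies in a fixed bounded set. In degree $j$ both estimates of Lemma \ref{L:basic} hold, and their sum bounds $\|\nb u\|$ by the norm of $W$. Sections of $\ker\vartheta$ and their brackets span $TZ$, so the Sobolev norm $\|u\|_{1/2}$ is bounded by a multiple of $\|\nb u\|+\|u\|$; see \cite[\S5.4]{FK}. Hence $W\to\cH^j$ is compact, and (1) is the standard consequence \cite[\S1.1]{Hormander}.

In degree $j$ the two estimates also bound $|\ip{\cT_\theta u}{u}|$ by a multiple of the squared norm of $W$, which gives the extension. The inequalities in (2) hold in each single degree by Lemma \ref{L:basic} and density. Both sides are additive over degrees, since $\cT_\theta$ preserves degree and $\|A_\theta u\|^2=\|\db_\theta u\|^2+\|\db_\theta^*u\|^2$.
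\end{proof}

For $\varepsilon>0$ consider the weighted Dirac operator
\[ D_{\theta,\varepsilon}=A_\theta+\varepsilon\,\Gamma\cT_\theta . \]
Since $\Gamma$ anticommutes with $A_\theta$, the square of its principal symbol at a real covector $\xi$ is $|\xi^{0,1}|^2+\varepsilon^2\xi(T)^2$. So $D_{\theta,\varepsilon}$ is elliptic, and it is self-adjoint with compact resolvent on the Sobolev space of order one.

Corollary \ref{C:basic} says that $\cT_\theta$ is nearly positive on the lower half of the complex and nearly negative on the upper half. To use this, we must separate the two halves in degree $j$.

\begin{definition}
A \emph{cut} at $\theta$ is a closed subspace $K\subset\cH^j$ with
\[ \db_\theta(\cG^{j-1})\subset K\subset\ker\db_\theta. \]
We write $P_K$ for the orthogonal projection onto $K$, and $\sigma_K$ for the self-adjoint involution of $\cH$ equal to $1$ in degrees below $j$, to $2P_K-1$ in degree $j$ and to $-1$ in degrees above $j$.
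\end{definition}

Cuts will play the part that spectral sections play in the work of Melrose and Piazza \cite{MP}.

\begin{theorem}\label{T:invert}
There are $\varepsilon_0\in(0,1]$ and $\mu_0>0$ such that for every $\theta\in\Theta$ and every cut $K$ at $\theta$, the self-adjoint operator $D_{\theta,\varepsilon_0}+\mu_0\Gamma\sigma_K$ has no spectrum in $(-1,1)$.
\end{theorem}

\begin{proof}
By \eqref{E:gauge} we may again keep $\theta$ in a bounded set, and we drop it from the notation. Let $u$ be smooth and $0<\varepsilon\leq1$. Then
\[ \|D_\varepsilon u\|^2=\|Au\|^2+\varepsilon^2\|\cT u\|^2+\varepsilon\ip{\Gamma[\cT,A]u}{u}. \]
The commutator has order one, as the symbol of $\cT$ is scalar. By the elliptic estimate for $D_1$, the last term is at most $C(\|Au\|+\varepsilon\|\cT u\|+\|u\|)\|u\|$ in absolute value. Thus there is $C_2>0$, independent of $\varepsilon$, with
\begin{equation}\label{E:uniform}
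\|D_\varepsilon u\|^2\geq\tfrac12\|Au\|^2-C_2\|u\|^2 .
\end{equation}

Write $u=u_++u_-$ with $\sigma_Ku_\pm=\pm u_\pm$, and let $u_k$ be the component of $u$ in degree $k$. The definition of a cut gives $\db P_Ku_j=0$ and $\db^*(1-P_K)u_j=0$, so $u_+$ and $u_-$ are admissible. The form $Au_+$ lies in degrees $\leq j$, and its component of degree $j$ is $\db u_{j-1}\in K$. The form $Au_-$ lies in degrees $\geq j$, and its component of degree $j$ is $\db^*u_{j+1}\in K^\perp$. Hence $\sigma_KAu_\pm=\pm Au_\pm$, and in particular $\|Au\|^2=\|Au_+\|^2+\|Au_-\|^2$. Since $\Gamma$ commutes with $\sigma_K$ and anticommutes with $A$,
\[ \Real\ip{Au}{\Gamma\sigma_Ku}=\Real\ip{Au_+}{\Gamma u_+}-\Real\ip{Au_-}{\Gamma u_-}=0. \]
Since $t=t_\theta$ is Hermitian, Corollary \ref{C:basic} gives
\[ \Real\ip{\cT u}{\sigma_Ku}=t(u_+,u_+)-t(u_-,u_-)\geq-C_1\left(\|Au\|^2+\|u\|^2\right). \]
Combining these with \eqref{E:uniform}, we find for $\mu>0$ that
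\begin{align*}
\|(D_\varepsilon+\mu\Gamma\sigma_K)u\|^2&=\|D_\varepsilon u\|^2+\mu^2\|u\|^2+2\varepsilon\mu\Real\ip{\cT u}{\sigma_Ku}\\
&\geq\left(\tfrac12-2\varepsilon\mu C_1\right)\|Au\|^2+\left(\mu^2-C_2-2\varepsilon\mu C_1\right)\|u\|^2 .
\end{align*}
Choose $\mu_0^2=C_2+2$, and then $\varepsilon_0\leq1$ with $4\varepsilon_0\mu_0C_1\leq1$. The last line is then at least $\|u\|^2$. Smooth forms are a core for the operator, so the theorem follows.
\end{proof}

\section{Continuous families of cuts}

In this section, we choose cuts that depend continuously on a parameter. The obvious choice is
\[ K_\theta=\ker\left(\db_\theta\colon\cG^j\to\cH^{j+1}\right), \]
but this may jump as $\theta$ varies. However $\db_\theta$ is holomorphic in $\theta$, so the jumps occur along a complex analytic set, as they do for the cohomology of line bundles in \cite{GreenL}. We remove them by taking the closure of the graph of $\theta\mapsto K_\theta$, in the manner of MacPherson's graph construction \cite{MacPherson}. The first step is a reduction to finite dimensions.

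\begin{lemma}\label{L:local}
Every $\theta_0\in\Theta$ has a connected neighbourhood $U$ for which there are a Hilbert space $S$, a finite dimensional space $N$ and holomorphic families of bounded operators
\[ \Psi_\theta\colon S\oplus N\to\cH^j,\qquad \beta_\theta\colon N\to\cH^{j+1}\qquad(\theta\in U) \]
such that $\Psi_\theta$ has a bounded left inverse depending holomorphically on $\theta$, and
\[ K_\theta=\Psi_\theta(S\oplus\ker\beta_\theta). \]
\end{lemma}

\begin{proof}
Put $d_0=\db_{\theta_0}$. Let $S$ and $S_1$ be the orthogonal complements of $\ker d_0$ in $\cG^{j-1}$ and $\cG^j$, for the graph norms of $d_0$. By Corollary \ref{C:basic}, $d_0$ maps them isomorphically onto closed subspaces $R\subset\cH^j$ and $R_1\subset\cH^{j+1}$, and $N=K_{\theta_0}\cap R^\perp$ has finite dimension. We have $\cG^j=R\oplus N\oplus S_1$. Define
\[ \Phi_\theta\colon S\oplus N\oplus S_1\to\cG^j,\qquad \Phi_\theta(s,x,y)=\db_\theta s+x+y. \]
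Because $\db_\theta^2=0$, we have $d_0\db_\theta s=(d_0-\db_\theta)\db_\theta s$, and $d_0-\db_\theta$ has order zero. So $\Phi_\theta$ is a bounded operator into $\cG^j$ that depends polynomially on $\theta$. It is invertible at $\theta_0$, and hence nearby.

Let $\Pi$ be the orthogonal projection of $\cH^{j+1}$ onto $R_1$. Then $\Pi\db_\theta\colon S_1\to R_1$ is also invertible near $\theta_0$, and we set
\[ \gamma_\theta=-(\Pi\db_\theta|_{S_1})^{-1}\,\Pi\db_\theta|_N,\qquad \Psi_\theta(s,x)=\Phi_\theta(s,x,\gamma_\theta x),\qquad\beta_\theta x=\db_\theta(x+\gamma_\theta x). \]
Now $\db_\theta\Phi_\theta(s,x,y)=\db_\theta(x+y)$, which vanishes exactly when $y=\gamma_\theta x$ and $\beta_\theta x=0$. This proves the formula for $K_\theta$. Finally, $\Psi_{\theta_0}$ is an isomorphism onto the closed subspace $R\oplus N$ of $\cH^j$, so it has a bounded left inverse $\Xi$. Near $\theta_0$ the operator $(\Xi\Psi_\theta)^{-1}\Xi$ is a left inverse of $\Psi_\theta$.
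\end{proof}

Let $\cP$ be the set of closed subspaces of $\cH^j$, with the distance $\|P_K-P_{K'}\|$. The group $\Z^b$ acts on $\Theta\times\cP$ by $\nu\cdot(\theta,K)=(\theta+\nu,f_\nu^{-1}K)$, and by \eqref{E:gauge} this action takes cuts to cuts. Put $B=\Theta/\Z^b$.

\begin{theorem}\label{T:modify}
There is a $\Z^b$-invariant subset $\Theta'\subset\Theta\times\cP$ such that
\begin{enumerate}
\item $K$ is a cut at $\theta$ for every $(\theta,K)\in\Theta'$,
\item the projection $\rho\colon B'=\Theta'/\Z^b\to B$ induces an injection $H^*(B)\to H^*(B')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Theta_0$ be the set of points at which $\theta\mapsto K_\theta\in\cP$ is continuous, and let $\Theta'$ be the closure of $\{(\theta,K_\theta):\theta\in\Theta_0\}$ in $\Theta\times\cP$. Both sets are invariant. A closed subspace $K$ is a cut at $\theta$ if and only if $P_K\db_\theta u=\db_\theta u$ and $P_K\db_\theta^*v=0$ for all smooth $u$ and $v$ of degrees $j-1$ and $j+1$. These conditions are closed, so (1) holds.

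Take local data as in Lemma \ref{L:local}, and let $\Gr(N)$ be the compact complex manifold of subspaces of $N$ of all dimensions. Consider the map
\begin{equation}\label{E:chart}
U\times\Gr(N)\to U\times\cP,\qquad(\theta,L)\mapsto\big(\theta,\Psi_\theta(S\oplus L)\big).
\end{equation}
It is continuous, because the projection onto the range of a left invertible operator $J$ is $J(J^*J)^{-1}J^*$. It is also injective and proper, and so it is a homeomorphism onto a closed subset. It follows that $U_0=U\cap\Theta_0$ is the set where $\theta\mapsto\ker\beta_\theta$ is continuous. This is the set where $\beta_\theta$ has maximal rank, so $U\setminus U_0$ is a nowhere dense analytic set.

Let $k$ be the dimension of $\ker\beta_\theta$ on $U_0$, and consider the analytic set
\[ Y=\{(\theta,L)\in U\times\Gr(N):\dim L=k,\ \beta_\theta L=0\}. \]
Its part over $U_0$ is the graph of the holomorphic map $\theta\mapsto\ker\beta_\theta$. The closure $Y_U$ of this graph is the union of those irreducible components of $Y$ that do not lie over $U\setminus U_0$. Hence $Y_U$ is an analytic set of pure dimension $b$, proper over $U$, and \eqref{E:chart} identifies it with the part of $\Theta'$ over $U$.

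These reduced analytic structures agree on overlaps. Indeed, suppose that $\Psi_\theta(S\oplus L)=\widetilde\Psi_\theta(\widetilde S\oplus\widetilde L)$ for a second choice of local data. Then $\widetilde L$ is the image of $\Psi_\theta(S\oplus L)$ under the $\widetilde N$-component of the holomorphic left inverse of $\widetilde\Psi_\theta$. Near a given point of $Y_U$, choose finitely many $s_i\in S$ and vectors $x_i(L)\in L$ holomorphic in $L$, so that the images of the $\Psi_\theta(s_i,x_i(L))$ form a basis of $\widetilde L$ at that point. Since $\dim\widetilde L$ is constant, they form a basis nearby. Thus $\widetilde L$ depends holomorphically on $(\theta,L)\in Y_U$.

The group $\Z^b$ carries local data to local data, and so acts holomorphically. Therefore $B'$ is a reduced complex space of pure dimension $b$, and $\rho$ is proper and biholomorphic over a dense open subset of the connected complex manifold $B$. By \cite{BH}, $B'$ has a fundamental class in Borel-Moore homology, and $\rho_*[B']=[B]$. If $\rho^*x=0$, then
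\[ x\cap[B]=\rho_*\left(\rho^*x\cap[B']\right)=0, \]
and $x=0$ by Poincar\'e duality on $B$.
\end{proof}

It was important here to allow complex $\theta$. A modification of a real parameter space need not have a rational fundamental class.

\section{A vanishing theorem for CR manifolds}

In this section, we combine Theorems \ref{T:invert} and \ref{T:modify} with the index theorem for families. We first recall the definition of the index \cite{AS}.

Let $\chi(t)=t$ for $|t|\leq1$ and $\chi(t)=t/|t|$ otherwise. Suppose that $D$ is a family of self-adjoint operators on a Hilbert bundle over a paracompact space $X$, with compact and norm continuous resolvents. Then $-\exp(i\pi\chi(D))$ is a norm continuous family of unitary operators that differ from the identity by compact operators. After trivializing the bundle by Kuiper's theorem, its homotopy class is an element $\ind D\in K^1(X)$. The Chern character $\ch(\ind D)\in H^{\mathrm{odd}}(X)$ is natural and homotopy invariant. It vanishes if no operator of the family has spectrum in $(-1,1)$, for then the unitary operators are all equal to the identity.

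\begin{theorem}\label{T:CR}
Let $Z$ be a closed CR manifold of CR dimension $m$ whose Levi form has at least $m/2+1$ positive eigenvalues at every point. Then
\[ \int_Z c\,\alpha_1\cdots\alpha_b=0 \]
for all $\alpha_1,\dots,\alpha_b\in H^1(Z)$ and every polynomial $c$ in the Chern classes of $T^{1,0}$ and of CR vector bundles on $Z$.
\end{theorem}

\begin{proof}
The hypothesis is \eqref{E:levi}. By multilinearity we may represent the classes $\alpha_l$ by closed forms with integral periods. Fix a CR vector bundle $E$. By \eqref{E:gauge}, the operators $D_{\theta,1}$ descend to a family $D$ on the Hilbert bundle $(\Theta\times\cH)/\Z^b$ over $B$.

Pull this family back to $B'$. There we may form, over the point represented by $(\theta,K)$, the operators
\[ D_{\theta,\varepsilon}+\mu\Gamma\sigma_K,\qquad\varepsilon_0\leq\varepsilon\leq1,\quad0\leq\mu\leq\mu_0 . \]
They are equivariant under $\Z^b$ and self-adjoint on the Sobolev space of order one. As bounded operators from that space to $\cH$ they depend continuously on $(\theta,K,\varepsilon,\mu)$, so their resolvents are compact and norm continuous. Moving $(\varepsilon,\mu)$ from $(1,0)$ to $(\varepsilon_0,\mu_0)$ and using Theorem \ref{T:invert}, we see that $\rho^*\ch(\ind D)=0$. Theorem \ref{T:modify} now gives $\ch(\ind D)=0$.

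Restrict $D$ to the real torus $\TT^b=\R^b/\Z^b\subset B$. Let $\mathcal L$ be the line bundle on $\TT^b\times Z$ obtained from $\R^b\times Z\times\C$ by identifying $(\theta,z,w)$ with $(\theta+\nu,z,f_\nu(z)^{-1}w)$. The connection $d+i\alpha_\theta$ descends to $\mathcal L$, so
\[ c_1(\mathcal L)=-\sum_l d\theta_l\wedge\alpha_l . \]
For the metric with $|\xi|^2=|\xi^{0,1}|^2+\xi(T)^2$, the bundle $\Lambda^\bullet(T^{0,1})^*$ is the spinor bundle of the $\mathrm{spin}^c$ structure determined by $T^{1,0}$. The family $D$ has, up to sign, the principal symbol of the corresponding Dirac operator twisted by $E\otimes\mathcal L$. The index theorem for self-adjoint families (\cite[\S3]{APS}; see \cite{BF} for the cohomological form) therefore gives
\[ 0=\ch(\ind D)=\pm\int_Z\Td(T^{1,0})\ch(E)\,e^{c_1(\mathcal L)}\quad\text{in }H^{\mathrm{odd}}(\TT^b). \]
Taking the coefficient of $d\theta_1\cdots d\theta_b$, we obtain
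\begin{equation}\label{E:todd}
\int_Z\Td(T^{1,0})\ch(E)\,\alpha_1\cdots\alpha_b=0
\end{equation}
for odd $b$. For even $b$ this holds because $Z$ has odd dimension.

Let $\mathcal R\subset H^{\mathrm{even}}(Z)$ be the $\Q$-span of the Chern characters of all CR vector bundles. Tensor products make it an algebra. The Adams operations are polynomials in the exterior powers, so $\mathcal R$ is invariant under the maps that multiply $H^{2r}(Z)$ by $k^r$, for $k=1,2,\dots$. Hence $\mathcal R$ is graded, and it contains the Chern classes of every CR vector bundle. The bundle $(TZ\otimes\C)/T^{0,1}$ shows that it contains those of $T^{1,0}$. Thus $\Td(T^{1,0})^{-1}c\in\mathcal R$, and by linearity we may substitute this class for $\ch(E)$ in \eqref{E:todd}.
\end{proof}

\begin{corollary}\label{C:CR}
A closed oriented manifold of dimension $2m+1$ that maps to $\TT^{2m+1}$ with non-zero degree has no Levi non-degenerate CR structure of signature $(p,q)$ with $|p-q|\geq2$.
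\end{corollary}

\begin{proof}
Choose the sign of $\vartheta$ so that $p\geq q+2$. Then $p\geq m/2+1$, and we apply Theorem \ref{T:CR} with $c=1$.
\end{proof}

The corollary fails for $(p,q)=(1,0)$, since $\{(\log|z|)^2+(\log|w|)^2=1\}$ is a strictly pseudoconvex $3$-torus in $\C^2$. Involutivity cannot be dropped either, since every odd-dimensional torus has a contact structure \cite{Bourgeois}.

\section{Manifolds with no quaternionic contact structure}

We now return to quaternionic contact manifolds and prove the main theorem.

\begin{theorem}\label{T:qc}
Let $M$ be a closed quaternionic contact manifold of dimension $4n+3\geq7$. Then
\[ \int_MP\,\alpha_1\cdots\alpha_b=0 \]
for all $\alpha_1,\dots,\alpha_b\in H^1(M)$ and every polynomial $P$ in the Pontryagin classes of $H$ and $V$. Consequently, the subalgebra of $H^*(M)$ generated by these Pontryagin classes and $H^1(M)$ is zero in degrees $4n+2$ and $4n+3$.
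\end{theorem}

\begin{proof}
By Theorem \ref{T:twistor}, the twistor space has CR dimension $m=2n+2$ and its Levi form has $2n+1$ positive eigenvalues. Since $n\geq1$, we have $2n+1\geq n+2=m/2+1$, and Theorem \ref{T:CR} applies. By Lemma \ref{L:chern} we may take $c=\ell\,\pi^*P$. The class $\ell$ integrates to $2$ over each fibre, so
\[ 0=\int_Z\ell\,\pi^*(P\,\alpha_1\cdots\alpha_b)=\pm2\int_MP\,\alpha_1\cdots\alpha_b . \]
Applied to each component of $M$, this shows that the subalgebra is zero in the top degree. An element of it of degree $4n+2$ then pairs trivially with $H^1(M)$, and vanishes by Poincar\'e duality.
\end{proof}

Although we have not filled $M$ by a quaternionic K\"ahler manifold, the theorem provides a topological substitute for a filling.

\begin{corollary}
If $M$ is a closed quaternionic contact manifold, every map $M\to\TT^b$ represents zero in the rational oriented bordism group $\Omega_{4n+3}(\TT^b)\otimes\Q$.
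\end{corollary}

\begin{proof}
This group is detected by the integrals of Pontryagin classes of $M$ multiplied by classes pulled back from $\TT^b$; see \cite{CF}. We have $p(TM)=p(H)p(V)$, and $H^*(\TT^b)$ is generated in degree one.
\end{proof}

To obtain examples, call a closed connected oriented $k$-manifold \emph{toral} if some product of $k$ classes of degree one is non-zero, and \emph{virtually toral} if it has a toral finite cover. Both properties pass to products. They also pass from $N$ to any closed connected oriented manifold that maps to $N$ with non-zero degree, as one sees by pulling back the cover and the classes. Oriented flat manifolds are virtually toral by Bieberbach's theorem, and oriented surfaces of positive genus are toral.

Let $\mathbb{F}\neq\Q$ be a totally real number field, and let $q$ be a quadratic form over $\mathbb{F}$ that has signature $(k,1)$ at one real place and is definite at the others. Let $G$ be a torsion-free group of orientation preserving isometries of real hyperbolic space $\mathbf H^k$ commensurable with the group of integral points of $\mathrm{SO}(q)$. The closed manifold $G\backslash\mathbf H^k$ is called standard arithmetic. Such manifolds exist for every $k\geq2$. The next lemma is a direct consequence of the work of Bergeron, Haglund and Wise \cite{BHW}.

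\begin{lemma}\label{L:hyp}
Closed standard arithmetic real hyperbolic manifolds are virtually toral.
\end{lemma}

\begin{proof}
We use the following form of the virtual retraction theorem of \cite{BHW}. If $G$ is as above and $\Delta\subset G$ is geometrically finite, then there are finite index subgroups $G'\subset G$ and $\Delta'\subset\Delta$ such that $G'$ contains $\Delta'$ and retracts onto it.

We argue by induction on $k$, the case $k=2$ being clear. Diagonalize $q$ and omit a positive coordinate. This gives a hyperplane $\mathbf H^{k-1}$ whose stabilizer in $G$ has a finite index subgroup $\Delta$ with $\Delta\backslash\mathbf H^{k-1}$ closed and standard arithmetic. By induction we may suppose that this quotient is toral. Take $G'$ and $\Delta'$ as above, and put $N'=G'\backslash\mathbf H^k$ and $\Sigma=\Delta'\backslash\mathbf H^{k-1}$. Then $\Sigma$ is toral, so $\alpha_1\cdots\alpha_{k-1}\neq0$ for some $\alpha_l\in H^1(\Sigma)$. As $\Sigma$ is aspherical, the immersion $\iota\colon\Sigma\to N'$ has a left homotopy inverse $r$. If $\alpha\in H^1(N')$ is Poincar\'e dual to $\iota_*[\Sigma]$, then
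\[ \int_{N'}\alpha\cdot r^*(\alpha_1\cdots\alpha_{k-1})=\pm\int_\Sigma\alpha_1\cdots\alpha_{k-1}\neq0. \qedhere\]
\end{proof}

\begin{corollary}\label{C:none}
Let $M$ be a closed connected oriented manifold of dimension $4n+3\geq7$. Then $M$ has no quaternionic contact structure in any of the following cases:
\begin{enumerate}
\item $M=\TT^{4n+3}$, or $M=\TT^{4n+3}\#N$ for an arbitrary closed oriented $N$;
\item $M$ is flat, or is a standard arithmetic real hyperbolic manifold;
\item $M$ maps with non-zero degree to a product of closed oriented manifolds, each of which is flat, a surface of positive genus, or standard arithmetic real hyperbolic;
\item $M=N\times\TT^b$, where $N$ has a non-zero Pontryagin number.
\end{enumerate}
\end{corollary}

\begin{proof}
Quaternionic contact structures lift to finite covers, so Theorem \ref{T:qc} with $P=1$ shows that a closed quaternionic contact manifold is never virtually toral. Together with Lemma \ref{L:hyp}, this proves (3), which contains (1) and (2). For (4), apply Theorem \ref{T:qc} to the corresponding Pontryagin monomial of $TM$ and a basis of $H^1(\TT^b)$.
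\end{proof}

The manifolds $\TT^{4n+3}$ and $\mathrm{K3}\times\TT^{4n-1}$ both have $\mathrm{Sp}(n)$-structures. So in every dimension $4n+3\geq7$, a reduction of the structure group is not enough for a quaternionic contact structure to exist.

We close with some remarks on the scope of these results. The closed quotients of the quaternionic Heisenberg group are aspherical quaternionic contact manifolds. Thus the products of degree one classes in Theorem \ref{T:qc} cannot be replaced by arbitrary cohomology classes of the fundamental group. These quotients are non-trivial $\TT^3$-bundles over $\TT^{4n}$, whereas the total space of the trivial bundle has no quaternionic contact structure at all. Our method gives no information about simply connected manifolds, nor about $7$-dimensional structures that fail Duchemin's condition. Finally, Bungart's theorem suggests that products of more than $2n+2$ classes of degree one should already vanish on a closed quaternionic contact manifold. We do not know whether this is true.

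\end{document}
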